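\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pt}{\hat{\otimes}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\title[Riesz products and the Dunford-Pettis property]{Riesz products and the Dunford-Pettis property of $C(K_1)\pt C(K_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bombal and Villanueva
that, for infinite compact Hausdorff spaces $K_1$ and $K_2$, the
projective tensor product $C(K_1)\pt C(K_2)$ has the Dunford-Pettis
property exactly when both spaces are scattered. One finite Riesz
product and Bessel's inequality take the place of the structure theory
of $C(K)$ spaces.
\end{abstract}

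\subjclass[2020]{46B28, 47B07}
\keywords{Dunford-Pettis property, projective tensor product,
scattered compact space, Riesz product}
\maketitle

\section{Introduction}

Castillo and Gonz\'alez \cite{CG} asked whether the projective tensor
squares of $\ell_\infty$ and $C[0,1]$ have the Dunford-Pettis property
(DPP). Bombal and Villanueva \cite{BV} showed that they do not: for
infinite $K_1$ and $K_2$, the space $C(K_1)\pt C(K_2)$ has the DPP if
and only if $K_1$ and $K_2$ are scattered. This note gives a direct
proof of both implications, for real or complex scalars.

When $K_2$ is not scattered, the argument in \cite{BV} rests on three
theorems: $C(K_2)$ contains $\ell_1$; a space containing $\ell_1$ has
$\ell_2$ as a quotient; and all operators from $C(K_1)$ to $C(K_2)^*$
are completely continuous. Gonz\'alez and Guti\'errez
\cite[Theorems 3 and 9]{GG} streamlined that argument. They keep the
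first two theorems, and use either the third or the compactness of all
operators from $C(K_2)$ to $\ell_1$. Later, Cabello S\'anchez,
P\'erez-Garc\'{\i}a and Villanueva \cite{CPV} found a complemented copy
of $\ell_2$ in the tensor product. (Our comparison of methods is with
\cite{BV} and \cite{GG}; we have not had access to the full text of
\cite{CPV}.)

We use none of the theorems just listed. Instead, an averaging identity
gives an operator $J$ from $\ell_2$ into the tensor product, and
Bessel's inequality gives a left inverse $T$. So the complemented
$\ell_2$ of \cite{CPV} is obtained at no extra cost. The operator $T$
is a concrete case of the one in \cite{BV,GG}. The Riesz product behind
$J$ is a device of Salem and Zygmund \cite{SZ}, which Blei has used
extensively for inequalities on bilinear forms \cite{Bl}. Our
contribution is to apply it here. For the scattered case we include
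short proofs of known results of Rudin \cite{Ru} and of Lust and Ryan
\cite{Lu,Ry}.

A Banach space has the DPP if all weakly compact operators on it send
weakly null sequences to norm null ones. It is a Schur space if its
weakly null sequences are norm null. We need these textbook facts.
\begin{itemize}
\item[(a)] $\ell_1(\Gamma)$ is a Schur space for every set $\Gamma$.
\item[(b)] If $X^*$ is a Schur space, then $X$ has the DPP. (A weakly
compact operator on $X$ has weakly compact, hence compact, adjoint, so
it is compact.)
\item[(c)] Complemented subspaces inherit the DPP.
\item[(d)] If $W\subset K$ is an open neighbourhood of a non-isolated
point $p$ of a compact Hausdorff space $K$, there are disjointly
supported continuous functions $f_n:K\to[0,1]$, vanishing off $W$, and
points $s_n$ with $f_n(s_n)=1$. (Choose in $W$ a non-empty open set and
an open neighbourhood of $p$ disjoint from it, repeat inside that
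neighbourhood, and apply Urysohn's lemma.)
\end{itemize}

As for notation, $K,K_1,K_2,\dots$ are compact Hausdorff spaces, and
$C(K)^*$ is identified with the space of Radon measures on $K$. We call
$K$ scattered if each of its non-empty closed subsets has a relatively
isolated point. The completed projective tensor product is $E\pt F$.
Its dual is $\mathcal L(E;F^*)$, the space of bounded operators from
$E$ to $F^*$. The unit vectors of $\ell_2$ are $e_n$, and $\E$ denotes
the average over all signs $\eps\in\{-1,1\}^N$.

\section{The results}

The first lemma is the heart of the proof.

\begin{lemma}\label{riesz}
Let $f_n:K_1\to[0,1]$ and $g_n:K_2\to[-1,1]$ be continuous functions,
the $f_n$ being disjointly supported. Then there is a bounded operator
$J:\ell_2\to C(K_1)\pt C(K_2)$ with $Je_n=f_n\otimes g_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_N$ be real numbers with $\sum a_n^2\le1$, and put
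\[
F_\eps=\sum_{n=1}^N\eps_nf_n,\qquad
G_\eps=\operatorname{Im}\prod_{n=1}^N(1+i\eps_na_ng_n).
\]
Then $\|F_\eps\|\le1$ and
$\|G_\eps\|\le\prod(1+a_n^2)^{1/2}\le\sqrt e$. When the product is
expanded in monomials in the signs, the coefficient of $\eps_n$ is
$ia_ng_n$. Hence $\E(\eps_nG_\eps)=a_ng_n$, and
\[
\sum_{n=1}^Na_n\,f_n\otimes g_n=\E(F_\eps\otimes G_\eps).
\]
The right side has projective norm at most $\sqrt e$. For complex
coefficients, treat the real and imaginary parts separately.
\end{proof}

The next two lemmas are where the topology enters. The first is a
version of the usual Cantor set construction (compare \cite{PS}).

\begin{lemma}\label{orth}
Let $P\subset K$ be a non-empty closed set without isolated points.
There are a Radon probability measure $\mu$ carried by $P$ and
continuous functions $g_n:K\to[-1,1]$, $n\ge1$, which are orthonormal
in $L_2(\mu)$.
\end{lemma}

\begin{proof}
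We choose the $g_n$ inductively so that, for every
$\eps\in\{-1,1\}^N$, the set
\[
P_\eps=\{t\in P: g_1(t)=\eps_1,\dots,g_N(t)=\eps_N\}
\]
has non-empty interior relative to $P$. For $N=0$ the only such set is
$P$. Suppose that $g_1,\dots,g_N$ have been chosen. The $2^N$ interiors
are disjoint, and each has at least two points. Mark one point of each
with $+$ and another with $-$. By Urysohn's lemma we can take $g_{N+1}$
equal to $1$ near the points marked $+$ and to $-1$ near those marked
$-$. This completes the induction.

Now pick $t_\eps\in P_\eps$ and let $\mu_N=\E\,\delta_{t_\eps}$. For
$j,k\le N$ we have $\int g_jg_k\,d\mu_N=\E(\eps_j\eps_k)=\delta_{jk}$.
So any weak$^*$ cluster point $\mu$ of $(\mu_N)$ will do.
\end{proof}

\begin{lemma}[\cite{Ru}; \cite{Lu,Ry}]\label{schur}
\textup{(i)} If $K$ is scattered, then $C(K)^*$ is a Schur space.

\textup{(ii)} If $E^*$ and $F^*$ are Schur spaces, so is $(E\pt F)^*$.
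\end{lemma}

\begin{proof}
(i) Let $\nu$ be a Radon measure that vanishes on singletons. If
$\nu\ne0$, the support of $|\nu|$ has an isolated point, and that point
has positive mass, which is absurd. Subtracting from an arbitrary
measure its point masses, we conclude that $C(K)^*=\ell_1(K)$. Now
apply (a).

(ii) Let $(S_n)$ be weakly null in $\mathcal L(E;F^*)$, and choose
$x_n$ in the unit ball of $E$ with $\|S_n\|\le2\|S_nx_n\|$. For each
$z\in F^{**}$, the map $S\mapsto z\circ S$ is bounded and linear, so
$(z\circ S_n)$ is weakly null in $E^*$. Therefore
$|z(S_nx_n)|\le\|z\circ S_n\|\to0$. Thus $(S_nx_n)$ is weakly null in
$F^*$, hence norm null, and $\|S_n\|\to0$.
\end{proof}

We can now prove the theorem of Bombal and Villanueva.

\begin{theorem}\label{main}
For infinite compact Hausdorff spaces $K_1$ and $K_2$, the space
$C(K_1)\pt C(K_2)$ has the DPP if and only if $K_1$ and $K_2$ are both
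scattered.
\end{theorem}

\begin{proof}
If both are scattered, apply Lemma \ref{schur} and (b).

Otherwise we may assume that $K_2$ is not scattered. Take $\mu$ and
$(g_n)$ on $K_2$ from Lemma \ref{orth}. Being infinite and compact,
$K_1$ has a non-isolated point, so we can take $(f_n)$ and $(s_n)$ on
$K_1$ from (d). By Bessel's inequality, the formula
\begin{equation}\label{T}
T(f\otimes g)=\Big(f(s_n)\int g\,g_n\,d\mu\Big)_{n\ge1}
\end{equation}
satisfies $\|T(f\otimes g)\|_2\le\|f\|\,\|g\|$. So it defines an
operator $T:C(K_1)\pt C(K_2)\to\ell_2$, which is weakly compact because
$\ell_2$ is reflexive. By Lemma \ref{riesz}, the sequence
$f_n\otimes g_n=Je_n$ is weakly null. But $T(f_n\otimes g_n)=e_n$ has
norm one, so the DPP fails.
\end{proof}

\begin{remark}
Since $TJ$ is the identity of $\ell_2$, the operator $JT$ projects onto
a copy of $\ell_2$. Its norm is at most $\sqrt e$ for real scalars and
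at most $\sqrt{2e}$ for complex scalars.
\end{remark}

\begin{remark}
The estimate in Lemma \ref{riesz} is not new in substance. It is a
predual form of Orlicz's inequality
$\sum\|\nu_n\|^2\le C\max_\eps\|\sum\eps_n\nu_n\|^2$ for measures
\cite{Or}. The Riesz product proves it directly, by writing down a good
representation of the tensor.
\end{remark}

The versions for several factors and for symmetric products, also due
to Bombal and Villanueva, need no further tools.

\begin{corollary}
Let $m\ge2$ and let $K_1,\dots,K_m$ be infinite. Then
$C(K_1)\pt\cdots\pt C(K_m)$ has the DPP if and only if every $K_j$ is
scattered.
\end{corollary}

\begin{proof}
If every $K_j$ is scattered, iterate Lemma \ref{schur} and use (b). For
the converse, the product of any two of the factors is complemented in
the whole product, so (c) and Theorem \ref{main} apply.
\end{proof}

Let $\pt_mC(K)$ be the $m$-fold projective tensor power. The symmetric
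power $\pt_{m,s}C(K)$ is the range of the contractive projection
$\sigma$ that averages over the permutations of the factors.

\begin{theorem}
For $m\ge2$, the space $\pt_{m,s}C(K)$ has the DPP if and only if $K$
is scattered.
\end{theorem}

\begin{proof}
If $K$ is scattered, use Lemma \ref{schur}, (b) and (c). Otherwise, let
$Q\subset K$ be a non-empty closed set without isolated points, and
choose disjoint open sets $V$ and $W$ that both meet $Q$. The set
$P=\overline{V\cap Q}$ has no isolated points and misses $W$. Take
$\mu$ and $(g_n)_{n\ge1}$ from Lemma \ref{orth} for this $P$, and
$(f_n)_{n\ge0}$, $(s_n)_{n\ge0}$ from (d) for this $W$. By
Lemma \ref{riesz}, the symmetric tensors
\[
u_n=\sigma(f_n\otimes g_n\otimes f_0\otimes\cdots\otimes f_0),
\qquad n\ge1,
\]
form a weakly null sequence. With $T$ as in \eqref{T}, define
$R:\pt_mC(K)\to\ell_2$ by
\[
R(h_1\otimes\cdots\otimes h_m)=T(h_1\otimes h_2)\prod_{j=3}^mh_j(s_0).
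\]
Consider the $m!$ terms of $u_n$. Since all the $f_k$ vanish on $P$, a
term not annihilated by $R$ has $g_n$ in the second place. Since
$f_0(s_k)=0$ for $k\ge1$, it then has $f_n$ in the first place. There
are $(m-2)!$ such terms, so $Ru_n=e_n/(m(m-1))$. The restriction of $R$
to $\pt_{m,s}C(K)$ therefore shows that the DPP fails.
\end{proof}

Lemma \ref{riesz} multiplies real-valued functions, so this method does
not replace the abstract criteria of \cite{BV,GG}, which also cover
spaces such as the disc algebra and $H^\infty$.

\begin{thebibliography}{99}

\bibitem{Bl} R. Blei, \emph{Analysis in Integer and Fractional
Dimensions}, Cambridge University Press, 2001.

\bibitem{BV} F. Bombal and I. Villanueva, \emph{On the Dunford-Pettis
property of the tensor product of $C(K)$ spaces}, Proc. Amer. Math.
Soc. \textbf{129} (2001), 1359--1363.

\bibitem{CPV} F. Cabello S\'anchez, D. P\'erez-Garc\'{\i}a and
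I. Villanueva, \emph{Unexpected subspaces of tensor products},
J. London Math. Soc. (2) \textbf{74} (2006), 512--526.

\bibitem{CG} J. M. F. Castillo and M. Gonz\'alez, \emph{On the
Dunford-Pettis property in Banach spaces}, Acta Univ. Carolin. Math.
Phys. \textbf{35} (1994), no.~2, 5--12.

\bibitem{GG} M. Gonz\'alez and J. M. Guti\'errez, \emph{The
Dunford-Pettis property on tensor products}, Math. Proc. Cambridge
Philos. Soc. \textbf{131} (2001), 185--192. Theorem numbers refer to
arXiv:math/0004101.

\bibitem{Lu} F. Lust, \emph{Produits tensoriels injectifs d'espaces de
Sidon}, Colloq. Math. \textbf{32} (1975), 285--289.

\bibitem{Or} W. Orlicz, \emph{\"Uber unbedingte Konvergenz in
Funktionenr\"aumen (I)}, Studia Math. \textbf{4} (1933), 33--37.

\bibitem{PS} A. Pe\l czy\'nski and Z. Semadeni, \emph{Spaces of
continuous functions (III)}, Studia Math. \textbf{18} (1959), 211--222.

\bibitem{Ru} W. Rudin, \emph{Continuous functions on compact spaces
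without perfect subsets}, Proc. Amer. Math. Soc. \textbf{8} (1957),
39--42.

\bibitem{Ry} R. A. Ryan, \emph{The Dunford-Pettis property and
projective tensor products}, Bull. Polish Acad. Sci. Math. \textbf{35}
(1987), 785--792.

\bibitem{SZ} R. Salem and A. Zygmund, \emph{On lacunary trigonometric
series}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 333--338.

\end{thebibliography}

\end{document}
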